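\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\etal}{\emph{et~al.}}
\newcommand{\msf}{\operatorname{msf}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\head}[1]{\par\smallskip\textbf{#1}}

\title{Flipping many edges of a triangulation at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every combinatorial triangulation on $n\ge4$ vertices has at least $\lceil(5n-13)/6\rceil$ edges that can be flipped simultaneously. For every $n\ge38$, we also construct a triangulation in which no simultaneous flip has more than $\lceil(5n-10)/6\rceil$ edges. The two bounds differ by at most one, and they are equal when $n\equiv2,3,4\pmod 6$. This closes the gap between the bounds of $(n-2)/3$ and $6(n-2)/7$ due to Bose, Czyzowicz, Gao, Morin and Wood, and shows that neither of those constants is the true one.
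\end{abstract}

\section{Introduction}

In a triangulation (a simple plane graph whose faces are all triangles), every edge $ab$ lies on two faces $abc$ and $abd$. We say that $c$ and $d$ \emph{see} the edge $ab$, and to \emph{flip} $ab$ is to replace it by $cd$. A set of edges is \emph{flippable} if no two of them lie on a common face and flipping all of them at once gives a triangulation again. We write $\msf(T)$ for the size of a largest flippable set in $T$. For example, the octahedron has four edges of which no two share a face, but only three of its edges can be flipped at once, since every flip creates one of its three diagonals.

How small can $\msf(T)$ be if $T$ has $n$ vertices? The geometric version of this question, for straight-line triangulations of a point set, has the answer $(n-4)/5$, by work of Galtier~\etal~\cite{galtier} and Souvaine~\etal~\cite{souvaine}. Our subject is the combinatorial version, in which the only obstacle to a flip is the creation of parallel edges. The survey by Bose and Hurtado~\cite{survey} gives background on both.

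Gao, Urrutia and Wang~\cite{gao} proved the tight bound of $n-2$ on the number of edges that can be flipped individually. Simultaneous flips in combinatorial triangulations were introduced by Bose, Czyzowicz, Gao, Morin and Wood~\cite{sim}, who showed that $O(\log n)$ of them connect any two triangulations on $n$ vertices. They also proved that $(n-2)/3\le\msf(T)\le n-2$, and they constructed triangulations with $\msf(T)=6(n-2)/7$. To our knowledge, neither $1/3$ nor $6/7$ has been improved since. We show that the correct constant is $5/6$.

Our method comes from a different problem. To show that about $3n/5$ successive flips make any triangulation 4-connected, Bose, Jansens, van Renssen, Saumell and Verdonschot~\cite{coins} treat the separating triangles from the deepest one outwards and pay for each step with coins, under invariants that leave enough coins on and inside every remaining triangle. We use such a scheme to pay for the faces that a simultaneous flip fails to touch. The view of a flippable set as a matching in the dual graph is taken from~\cite{sim}, and was also used by Cardinal~\etal~\cite{cardinal}. Between two levels of separating triangles we encode the constraints by matching gadgets, a standard technique for factor problems~\cite{tutte,cornuejols}, and apply the Tutte--Berge formula~\cite{berge}.

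Section~\ref{sec:lb} proves that $\msf(T)\ge(5n-13)/6$. Section~\ref{sec:ub} gives the construction that matches this bound. The technical lemmas needed in Section~\ref{sec:lb} are proved in Section~\ref{sec:lemmas}, and Section~\ref{sec:concl} lists some questions that remain.

\section{Lower bound}\label{sec:lb}

The goal of this section is to find a large flippable set in an arbitrary triangulation. A set $S$ of edges \emph{covers} the faces that have an edge in $S$. A flippable set leaves $2n-4-2|S|$ faces uncovered, so we want to leave at most $(n+1)/3$ faces uncovered.

Two edges form a \emph{bad pair} if they are seen by the same two vertices. If the vertices that see $e$ are joined by an edge $e'$, then $e$ is \emph{blocked} by $e'$.

\begin{lemma}[Bose~\etal~\cite{sim}]\label{lem:char}
In a triangulation on at least four vertices, a set $S$ of edges is flippable if and only if no two edges of $S$ lie on a common face, no two form a bad pair, and every edge that blocks an edge of $S$ belongs to $S$.
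\end{lemma}

For the following definitions, fix a triangulation $G$ on at least six vertices and an outer face. A \emph{separating triangle} is a 3-cycle that is not a face. The next observation is also implicit in~\cite{sim}.

\begin{lemma}\label{lem:sep}
An edge $e$ of a separating triangle $D$ is not blocked. If $e$ forms a bad pair with $e'$, then $e'$ is an edge of $D$ and the common endpoint of $e$ and $e'$ has degree 4.
\end{lemma}
\begin{proof}
One of the vertices that see $e$ is inside $D$ and the other is outside. So they are not adjacent, and their common neighbours lie on $D$. If they also see $e'$, then the four faces at $e$ and $e'$ surround the common endpoint.
\end{proof}

A separating triangle is \emph{regular} if none of its edges is in a bad pair. It is a \emph{tripod} if it has exactly one vertex inside. The edges at a vertex of degree 3 are called \emph{legs}. Every leg is blocked, and an edge blocks at most one leg on each of its sides. A leg in a set $S$ is \emph{stuck} if the edge that blocks it is not in $S$. We call $S$ \emph{admissible} if
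\begin{itemize}\setlength{\itemsep}{0pt}
\item no two edges of $S$ lie on a common face,
\item every blocked edge of $S$ is a leg, and
\item every bad pair in $S$ consists of two stuck legs.
\end{itemize}
Unlike flippable sets, admissible sets are closed under taking subsets. An admissible set without stuck legs is flippable, and stuck legs can be removed at no loss (Lemma~\ref{lem:repair}).

A \emph{region} $U$ is a set of faces that forms a closed disc, and $f(U)$ is its number of faces. We identify a separating triangle with the region inside it. A region may \emph{reserve} some of its boundary edges. A \emph{pattern} is a set $A$ of boundary edges. A \emph{solution} for $A$ is an admissible set $S$, made of interior edges of $U$ and edges of $A$, such that $S$ contains a boundary edge together with a leg that it blocks only if that edge is reserved. The \emph{cost} of $A$ is the minimum of
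\[ f(U)+|A|-2|S| \]
over all solutions. This expression counts the uncovered faces of $U$ plus the edges of $A\setminus S$. Two patterns are \emph{neighbours} if they differ in one edge. Since subsets of solutions are solutions, the costs of neighbours differ by exactly one.

Suppose that $U$ is partitioned into regions, and that these are given patterns that agree on shared edges. We \emph{glue} their solutions by keeping an edge if it is in the solution of every part that contains it. A shared edge in the patterns contributes $-2$, $0$ or $2$ to the sum of the costs, according to whether two, one or none of the solutions use it, and it contributes $-2$, $0$ or $0$ after gluing. Thus, whenever the glued set is a solution, the cost for $U$ is at most the sum of the costs for the parts.

A \emph{ladder} with \emph{poles} $p,q$ and path $v_0\dots v_m$ is a region with faces $pv_{i-1}v_i$ and $qv_{i-1}v_i$ for $1\le i\le m$. The $m$ edges of the path are its \emph{rungs}, and $\{pv_0,qv_0\}$ and $\{pv_m,qv_m\}$ are its \emph{ends}.

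\begin{lemma}\label{lem:ladder}
Suppose that none of the edges $pv_i,qv_i$ of a ladder is blocked, and that the only bad pairs among them are $\{pv_i,qv_i\}$ for $0<i<m$. Then the following hold, even if solutions may not use rungs.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] Two complementary patterns, each with one edge from each end, have cost 0. If $m$ is odd, each consists of two opposite boundary edges.
\item[(b)] Every pattern of odd size has cost 1.
\item[(c)] If $m=1$, each end has cost 0. If $m=2$, the union of both ends has cost 0.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the \emph{zigzag} formed by $pv_i$ for even $i$ and $qv_i$ for odd $i$, and the zigzag with $p$ and $q$ exchanged. Every odd pattern is a neighbour of one of these two patterns, which gives (b). In (c), the pattern itself covers all faces.
\end{proof}

The \emph{block} of a separating triangle $D$ is the triangulation obtained from $D$ and its interior by deleting the interiors of all separating triangles that $D$ properly contains. A block has no separating triangle, so it is $K_4$ or 4-connected. An inner face of the block is \emph{empty} if it is a face of $G$, and \emph{filled} otherwise. In outline, we proceed as follows.

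\medskip\noindent\textbf{Algorithm} \textsc{Large flip}
\begin{itemize}\setlength{\itemsep}{0pt}
\item Choose an edge $e_0$ that is neither blocked nor in a bad pair, and let a face $D_0$ at $e_0$ be the outer face.
\item Treat the regular separating triangles from the inside out, and finish with $D_0$. For each one, determine a few cheap patterns from those of the triangles inside it.
\item If some triangle behaves like a single face, delete its interior, recurse, and extend the result.
\item Otherwise, take a solution for the pattern $\{e_0\}$ of $D_0$ and repair its stuck legs.
\end{itemize}

\begin{theorem}\label{thm:main}
Every triangulation $T$ on $n\ge4$ vertices has a flippable set of at least $\lceil(5n-13)/6\rceil$ edges.
\end{theorem}
\begin{proof}
Let $T$ be a smallest counterexample. For $n=4$ we can flip two disjoint edges, and for $n=5$ a leg together with the edge that blocks it. In the octahedron we can flip three edges (they are listed in Case~3 below). A \emph{double wheel} consists of a cycle $v_1\dots v_{n-2}$ and two vertices $p,q$ adjacent to all of it. If $n\ge7$, a zigzag along $v_1,\dots,v_{n-3}$ is a flippable set of $n-3$ edges. So $n\ge6$ and $T$ is not a double wheel, and hence the edge $e_0$ exists (Lemma~\ref{lem:root}). We obtain $G$ by gluing an octahedron onto the outside of $D_0$, with a new face as the outer face. This makes $D_0$ a regular separating triangle of $G$.

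We put one coin on every face inside $D_0$. An uncovered face costs six coins, and a triangle that reserves an edge has to leave four coins on that edge. More precisely, every regular triangle $D$ that we treat gets a set of $\rho(D)$ reserved edges and an integer \emph{price} $\pi(D)$. It keeps
\[ N(D)=f(D)-6\pi(D)-4\rho(D) \]
coins, which is an odd number. A pattern is \emph{good} if its cost is at most $\pi(D)$ and has the same parity as $\pi(D)$. The sizes of all good patterns have the same parity. For six coins we can \emph{raise the price} by one, after which all neighbours of the formerly good patterns are good. This turns one good pattern into three, and two into four. Our invariant is that every treated triangle has one of the following types.

\head{Type 1.} Four patterns are good, and $N\ge1$.
\head{Type 2.} The three neighbours of a pattern $Z$, the \emph{centre}, are good. Here $N\ge3$ if $|Z|\le1$, and $N\ge5$ if $|Z|\ge2$.
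\head{Type 3.} Two patterns of size one are good, and $N\ge5$. The edge that is in neither of them is called \emph{dead}.
\head{Type 4.} The triangle is a tripod with price 0, no reserved edges and three coins.

\smallskip
There is one other possible outcome. We call $D$ \emph{removable} if it reserves no edge, all patterns of size one are good, and $N\ge1$. We first show that this can only happen for $D=D_0$. Otherwise $D$ is a separating triangle of $T$. Deleting its interior removes $(f(D)-1)/2\ge3\pi(D)$ vertices, so the remaining triangulation has a flippable set $S'$ that leaves at most $(n+1)/3-\pi(D)$ faces uncovered. Let $e$ be the edge of $D$ in $S'$, or any edge of $D$ if there is none. By Lemma~\ref{lem:repair}, the pattern $\{e\}$ has a solution $S$ that contains $e$, has no stuck legs, and leaves at most $\pi(D)$ faces of $D$ uncovered. As $e$ is not reserved, no edge of $S$ is seen by two vertices of $D$. Thus $S'\cup(S\setminus\{e\})$ is flippable in $T$ by Lemmas~\ref{lem:char} and~\ref{lem:sep}. It leaves at most $(n+1)/3$ faces uncovered, a contradiction.

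Now let $D$ be a regular triangle with block $B$, and suppose that the invariant holds for all regular triangles properly contained in $D$. There are five cases. In the first four, $D$ reserves exactly those of its edges that are reserved by the inner triangle $D'$ named in the case, if there is one.

\head{Case 1.} $B$ is $K_4$ and has no filled face. Then $D$ has Type~4.

\head{Case 2.} $B$ is $K_4$ and has exactly one filled face. Let $pq$ be the edge that this face shares with $D$. The two empty faces form a ladder with poles $p,q$, which we extend inwards as far as possible. This divides $D=pqv_m$ into a ladder with $m$ rungs and a triangle $D'=pqv_0$. If $D'$ is a face, then $m\ge2$. The two zigzags are admissible by Lemma~\ref{lem:sep}, as their first edges are legs, and each covers all $2m+1\ge5$ faces. So $D$ has Type~3 with price 0.

Suppose that $D'$ is separating. Then $p$ and $q$ have degree at least 5, and so does $v_0$, since the ladder cannot be extended. Hence $D'$ is regular and is not a tripod. By Lemma~\ref{lem:sep}, we can apply Lemma~\ref{lem:ladder} and glue its solutions to those of $D'$. If $D'$ has Type~3 with dead edge $pq$, the zigzags show that $D$ has Type~3 at the same price. Otherwise $D'$ has good patterns both with and without $pq$. Every pattern of $D$ of the opposite parity then arises from a good pattern of $D'$ and an odd pattern of the ladder. So if $N(D')+2m\ge7$, then $D$ has Type~1 at price $\pi(D')+1$.

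This leaves $N(D')+2m\le5$, where we keep the price of $D'$. If $m=1$, the four patterns of cost 0 of the ladder extend the good patterns of $D'$ to distinct good patterns of $D$, and we gain two coins. Thus Type~1 gives Type~1, and Type~2 gives Type~2 with at least five coins. If $m=2$, then $D'$ has one coin and Type~1. Three of its good patterns meet $\{pv_0,qv_0\}$, and these extend at no cost to distinct patterns of $D$. So $D$ has Type~2 with at least five coins.

\head{Case 3.} $B$ is the octahedron and has no filled face. Write $D=abc$, and let $a',b',c'$ be the vertices opposite to $a,b,c$. The set $\{ab',bc',ca'\}$ is a solution of cost 1 for the empty pattern, and $\{ab,ac,b'c',a'b\}$ is one for $\{ab,ac\}$. By symmetry, $D$ has Type~1 with price 1 and $7-6=1$ coin.

\head{Case 4.} $B$ is the octahedron, labelled as before, and has exactly one filled face $D'$. This face is regular, and an edge of $B$ can only be in a bad pair if it lies between two empty faces (Lemma~\ref{lem:block}). If $D'$ is a tripod, we let it reserve its edges that are not on $D$, which costs $D$ nothing. The full pattern of the tripod is good, and so is $\{e\}$ for every reserved edge $e$. The six empty faces pay for raising the price once. Up to symmetry, $D'$ has three positions.

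If $D'=a'bc$, the empty faces form a ladder with poles $a,a'$ and path $bc'b'c$. If $D'$ has Type~3 with dead edge $bc$, the zigzags give $D$ Type~3. Otherwise $D'$ has good patterns with and without $bc$, and $D$ has Type~1 at price $\pi(D')+1$, as in Case~2.

If $D'=a'b'c'$, it has a good pattern of size one or two, say $\{b'c'\}$ or $\{a'b',a'c'\}$. We cover the remaining empty faces by $\{ac,a'c,bc'\}$ or $\{bc,ac,ac'\}$, respectively. Exchanging the roles of $b$ and $c$ gives a second good pattern of $D$, and raising the price gives Type~1.

If $D'=ab'c'$, we can cover the empty faces by taking $bc'$, one of the sets $\{a'c,b'c'\}$ and $\{a'b',bc\}$, and one of the edges $ac$ and $ab'$. We can also exchange the roles of $b$ and $c$. In this way, every pattern of $D'$ that does not contain both $ab'$ and $ac'$ extends to $D$ at no cost, and a pattern that contains neither extends to two different patterns. If a good pattern contains neither, raising the price gives Type~1. If not, then $D'$ has Type~3, or Type~2 with $|Z|\ge2$, so it has at least five coins. One of its good patterns extends, and raising the price gives Type~2 with at least five coins.

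\head{Case 5.} $B$ is any other block. Then $D$ is removable or has Type~1, 2 or~3 (Lemma~\ref{lem:general}).

\medskip
It follows that $D_0$ is removable or has Type~1, 2 or~3; it is not a tripod since $n\ge6$. If its good patterns have even size, then $\{e_0\}$ is a neighbour of one of them. If they have odd size, then either $\{e_0\}$ is good, or $N(D_0)\ge5$ and $\{e_0\}$ costs at most $\pi(D_0)+2$. With $f=f(D_0)=2n-5$, the cost of $\{e_0\}$ is therefore at most
\[ \max\Bigl\{\frac{f-1}{6}+1,\ \frac{f-5}{6}+2\Bigr\}=\frac{n+1}{3}. \]
By Lemma~\ref{lem:repair}, some cheapest solution contains $e_0$ and has no stuck legs. By the choice of $e_0$, this set is flippable in $T$. It covers the outer face of $T$, so it leaves at most $(n+1)/3$ faces uncovered. Hence $T$ is not a counterexample.
\end{proof}

\section{Upper bound}\label{sec:ub}

We now construct triangulations in which about one face in six must stay uncovered. The construction of Bose~\etal~\cite{sim} glues an octahedron into every face of a triangulation, which forces one uncovered face in seven. We use the same octahedron, but we wrap it in a ladder and place it in only half of the faces.

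For $m\ge2$, a \emph{gadget of length $m$} is a triangle $pqv_m$ that is divided into a ladder with poles $p,q$ and path $v_0\dots v_m$, and a triangle $pqv_0$ into which an octahedron is glued. It has $m+3$ interior vertices and $2m+7$ faces.

\begin{lemma}\label{lem:gadget}
If a flippable set $S$ contains $h$ boundary edges of a gadget and leaves $u$ of its faces uncovered, then $u+h\ge3$.
\end{lemma}
\begin{proof}
Label the octahedron as in Case~3, and suppose that its seven inner faces are covered. By symmetry, $a'b'c'$ is covered by $b'c'$. This edge forms bad pairs with $bc'$ and with $b'c$, so the faces $a'bc'$ and $a'b'c$ must be covered by $a'b$ and $a'c$. But these two edges lie on a common face. Hence some face of the octahedron is uncovered.

If $h=0$, then $S$ contains no rung, since the rungs are blocked by $pq$. The two faces of the gadget at $v_m$ can then only be covered by $pv_{m-1}$ and $qv_{m-1}$, which form a bad pair. So a second face is uncovered. Thus $u+h\ge2$ in all cases, and $u+h$ is odd because the number of faces is odd.
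\end{proof}

\begin{theorem}\label{thm:upper}
For every $n\ge38$, there is a triangulation $T$ on $n$ vertices with $\msf(T)\le\lceil(5n-10)/6\rceil$.
\end{theorem}
\begin{proof}
Let $t=\lfloor(n-2)/6\rfloor\ge6$. Start with a triangulation on $t+2$ vertices in which all degrees are even. For even $t$ we take a double wheel, and for odd $t$ we glue an octahedron into a face of a double wheel on $t-1$ vertices. Its faces can be coloured so that every edge lies between a black and a white face, and there are $t$ faces of each colour. Replacing every black face by a gadget of length 2 gives $6t+2$ vertices. We lengthen one gadget to reach $n$ vertices.

A flippable set contains at most $t$ boundary edges of gadgets, since each of these lies on a white face. By Lemma~\ref{lem:gadget}, it leaves at least $3t-t=2t$ faces uncovered. So it has at most $n-2-t=\lceil(5n-10)/6\rceil$ edges.
\end{proof}

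\begin{corollary}
For $n\ge38$, the minimum of $\msf(T)$ over all triangulations on $n$ vertices is $\lceil5(n-2)/6\rceil$ or one less. It equals $\lceil5(n-2)/6\rceil$ if $n\equiv2,3,4\pmod6$.
\end{corollary}

\section{Lemmas and proofs}\label{sec:lemmas}

It remains to prove the lemmas that Theorem~\ref{thm:main} relies on. We begin with the repair of stuck legs, which uses the following consequence of Petersen's theorem.

\begin{lemma}[Bose~\etal~\cite{sim}]\label{lem:cover}
Every edge of a triangulation belongs to a set of edges that contains exactly one edge of every 3-cycle.
\end{lemma}

\begin{lemma}\label{lem:repair}
Let $e$ be an edge of a separating triangle $D$, and let $S$ be a solution for $\{e\}$. Then there is a solution for $\{e\}$ of size at least $|S|$ that contains $e$ and has no stuck legs.
\end{lemma}
\begin{proof}
Let $g\notin S$ be an edge of a separating triangle, and let $F$ be a face at $g$. To \emph{clear} $F$ is to delete from $S$ any edge of $F$, and also the leg blocked by $g$ at the third vertex of $F$, if there is such a leg. This deletes at most one edge, because that leg shares a face with both other edges of $F$.

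If $e\notin S$, we clear the face at $e$ inside $D$ and add $e$. By Lemma~\ref{lem:sep}, the result is a solution. Now let $M\ni e$ be the set from Lemma~\ref{lem:cover}, and suppose that $S$ has a stuck leg. Then $S$ contains no boundary edge of the tripod of that leg. Let $g$ be the boundary edge of this tripod that lies in $M$. Since $g\ne e$, it is not an edge of $D$. We clear the face at $g$ outside the tripod, add $g$, and replace the stuck leg by the leg of the tripod that $g$ blocks. By Lemma~\ref{lem:sep}, this again gives a solution, and its size has not decreased. The edge $g$ is not a leg, and every deleted edge is a leg or lies outside $M$. So $e$ stays in $S$, and the number of edges of $S\cap M$ that are not legs increases. Hence the process ends.
\end{proof}

An edge of a block is \emph{active} if it lies between two empty faces.

\begin{lemma}\label{lem:block}
Let $D$ be regular, and suppose that its block $B$ is 4-connected or has at least two filled faces. Then all filled faces are regular, no edge of $B$ is blocked, and a bad pair that includes an edge of $B$ consists of two active edges. If two edges in the interiors of different filled faces form a bad pair, they are blocked by an edge that these faces share.
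\end{lemma}
\begin{proof}
A vertex of a filled face has a neighbour inside that face. Its degree is therefore at least 5 if $B$ is 4-connected. The same holds if $B=K_4$, where it has a further neighbour outside $D$ or in a second filled face. So the filled faces are regular by Lemma~\ref{lem:sep}, and inactive edges of $B$ are neither blocked nor in bad pairs. Active edges exist only if $B$ is 4-connected, and then they are seen by two non-adjacent vertices of $B$. Finally, an edge that is not in $B$ is seen by two vertices in the closed face of $B$ that contains it. It therefore cannot form a bad pair with an active edge, and the last statement follows as well.
\end{proof}

In a 4-connected triangulation, we call a pair of vertices $\{p,q\}$ \emph{heavy} if $p$ and $q$ have at least four common neighbours. Such vertices are not adjacent. The paths of length two between them divide the sphere into closed quadrilaterals, the \emph{sectors} of the pair.

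\begin{lemma}\label{lem:heavy}
In a 4-connected triangulation other than the octahedron:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] no vertex of degree 4 belongs to a heavy pair;
\item[(b)] at most one edge of each face is seen by a heavy pair;
\item[(c)] any two heavy pairs have a sector each such that these two sectors cover the sphere.
\end{enumerate}
\end{lemma}
\begin{proof}
No 4-cycle separates a heavy pair. Otherwise both vertices would be adjacent to the whole cycle, giving an octahedron whose triangles must all be faces. This proves (a). For (b), let $abc$ be a face in which $ab$ is seen by the heavy pair $\{c,c'\}$ and $ac$ is seen by $\{b,b'\}$. Choose a common neighbour $z\notin\{a,b,b'\}$ of $c$ and $c'$. The cycle $cac'z$ separates $b$ from $b'$, so $\{b,b'\}$ is not heavy.

For (c), let $\{p,q\}$ and $\{p',q'\}$ be distinct heavy pairs. Since no 4-cycle separates $p'$ from $q'$, they lie in a common sector $\sigma=pwqx$ of $\{p,q\}$. A path from $w$ to $x$ outside $\sigma$ meets at least two other common neighbours of $p$ and $q$, so it has length at least three. Since $pq$ and $p'q'$ are not edges, it follows that every path of length two from $p'$ to $q'$ lies in $\sigma$. Thus the complement of $\sigma$ lies in one sector of $\{p',q'\}$.
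\end{proof}

\begin{lemma}\label{lem:root}
A triangulation on $n\ge6$ vertices that is not a double wheel has an edge that is neither blocked nor in a bad pair.
\end{lemma}
\begin{proof}
Suppose that there is a separating triangle. If each of its edges were in a bad pair, then by Lemma~\ref{lem:sep} all three would be seen by the same two vertices, and $n$ would be 5. So one of them is as required.

Otherwise the triangulation is 4-connected and no edge is blocked. An edge in a bad pair is seen by a heavy pair or has an endpoint of degree 4. Take a vertex of degree at least 5. If all its neighbours had degree 4, we would have a double wheel. So some face has at most one vertex of degree 4. If it has one, the opposite edge is as required by Lemma~\ref{lem:heavy}(a). If it has none, we use Lemma~\ref{lem:heavy}(b).
\end{proof}

For the rest of this section, $D$ and $B$ are as in Case~5, so Lemma~\ref{lem:block} applies and every filled face has one of the four types. A \emph{wheel} consists of four empty faces around a vertex of degree 4 in $B$, and its \emph{spokes} are the edges at that vertex. A pair $\{p,q\}$ is \emph{crowded} if the active edges that it sees have at least four endpoints in total. Crowded pairs are heavy. The active edges seen by a crowded pair form disjoint paths around $p$; they cannot form a cycle, since the outer face is not empty. Each maximal path defines a ladder with poles $p,q$. From now on, the words ladder and rung refer to these only.

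\begin{lemma}\label{lem:pieces}
No two ladders share a face. A wheel is either contained in a ladder or shares no face with any ladder or other wheel. Every bad pair of active edges consists of two rungs with the same poles, or of two opposite spokes of a wheel.
\end{lemma}
\begin{proof}
The last statement holds because the two edges are disjoint or meet in a vertex of degree 4. Suppose that $B$ is not the octahedron. Then ladders are disjoint by Lemma~\ref{lem:heavy}(b). By Lemma~\ref{lem:heavy}(a), a rung on a face of a wheel is a spoke. The opposite spoke is then a rung too, and the wheel lies in the ladder. If two wheels share a face, they share a spoke, and this spoke and the two opposite to it form a path of three rungs.

If $B$ is the octahedron, it has at most five empty faces. The faces of a wheel, and the faces at two disjoint rungs with the same poles, are four coplanar vertices of the dual cube. Two such sets would contain at least six faces. So there is just one wheel, or just two disjoint rungs, or neither.
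\end{proof}

In particular, Lemma~\ref{lem:ladder} applies to every ladder. We now partition $D$ into regions called \emph{tiles}, each with a price and a number of coins. Good patterns of tiles are defined as for triangles. A tile is \emph{free} if all patterns of one parity are good. We allow solutions to use a rung only if its ladder is declared \emph{open} in Step~4. Filled faces of Types~1, 2 and~3 are tiles as they stand, and $D$ reserves those of its edges that they reserve.

\head{Step 1.} If a filled face is a tripod and an adjacent tile has reserved their common edge, the tripod takes the four coins on that edge. At price 1 its even patterns are good (for the empty pattern, use a stuck leg), so it becomes a free tile with one coin.

Among the other tripods, we choose a maximal set of disjoint adjacent pairs. For such a pair $abc$, $a'bc$, the pattern $\{ab,ac\}$ has cost 0: add $bc$ and the leg of $a'bc$ that it blocks. The same holds for $\{a'b,a'c\}$. So the pair forms a free tile with price 1 and no coins.

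Every remaining tripod reserves its edges that are not on $D$. It keeps price 0 and three coins, since $D$ does not have to pay for these reservations. If it has no edge on $D$, it is free. Otherwise we call it a \emph{boundary tripod}. Its good patterns are those of Type~2, with its two reserved edges as centre. Note that no edge is reserved from both sides.

\head{Step 2.} A ladder with $m\ge3$ rungs becomes a free tile with price 1 and $2m-6$ coins. The other ladders are \emph{short}. A tile is \emph{bare} if it is a pair of tripods or a ladder with three rungs. Bare tiles have no coins, but the next lemma saves a unit of cost in regions made of them. All gluing in its proof is admissible by Lemmas~\ref{lem:block} and~\ref{lem:pieces}.

\begin{lemma}\label{lem:bare}
Let $L$ be a region with boundary $pwqx$ that contains no edge $pq$ and consists of $j\ge1$ bare tiles. Let $A$ be a pattern with $|A|\equiv j\pmod2$. Then $A$ costs at most $j$. If moreover $A\subseteq\{px,qx\}$, then $A\cup\{pw\}$ or $A\cup\{qw\}$ costs at most $j-1$.
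\end{lemma}
\begin{proof}
In a connected multigraph, a suitable subset of a spanning tree has any prescribed degree parities with even sum. Applying this to the adjacency graph of the tiles, we can give every tile an odd pattern. This proves the first claim.

For the second, add a root to this graph, attached through $pw$ and $qw$. It suffices to find a tile $Q$ whose deletion leaves the graph connected, and a pattern of cost 0 for $Q$ that agrees with $A$ on $px$ and $qx$. We can then give odd patterns to the root and all other tiles. If no tile contains both $px$ and $qx$, let $Q$ be a leaf of a spanning tree, other than the root. One of its two complementary patterns of cost 0 agrees with $A$.

Otherwise, let $Q=pxqx'$ be the tile that contains both. The rest of $L$ is empty or is a region with boundary $pwqx'$. Since $pq$ is not a diagonal of $Q$, each of its two complementary patterns contains exactly one of $px$ and $qx$. So $Q$ is as required if $|A|=1$. If $|A|$ is even, we give $Q$ the odd pattern $A\cup\{px'\}$ and apply induction to the rest of $L$ with the pattern $\{px'\}$.
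\end{proof}

\head{Step 3.} Order the short ladders of each crowded pair around a pole, starting from the sector that contains the outer face. The region between two consecutive ones is a \emph{gap}. Suppose that a short ladder with two rungs is next to one of the gaps of its pair, and that this gap consists of $j$ bare tiles. We merge the two into one tile with price $j$ and four coins. This tile is free. Indeed, let $A$ be a pattern with $|A|\equiv j\pmod 2$. If $A$ meets the far end of the ladder, Lemma~\ref{lem:ladder} carries it across the ladder at no cost and without changing its size, and the gap costs at most $j$. Otherwise, by Lemma~\ref{lem:bare}, we pay $j-1$ for the gap and 1 for the ladder. The merged ladder no longer counts as short. We update the gaps and repeat this step as long as possible.

\head{Step 4.} For each crowded pair that still has short ladders, we declare one of them \emph{open} and the others \emph{closed}. The first is open if it has two rungs or is the only one. Otherwise the second is open. A closed ladder with two rungs is a free tile with price 1 and $-2$ coins. A closed ladder with one rung is a tile with price 0 and two coins, which we call a \emph{diamond}. Every wheel that is not yet in a tile, including each open ladder with two rungs, becomes a tile with price 0 and four coins. Its full pattern is good, and so is every pattern of two consecutive edges, by adding one spoke. Every remaining empty face is a tile with price 0 and one coin. Its good patterns are the neighbours of the centre $\emptyset$.

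\medskip
By Lemmas~\ref{lem:block} and~\ref{lem:pieces}, solutions of the tiles always glue to a solution of $D$: no edge is reserved from both sides, and every bad pair of usable edges of $B$ lies in a single tile. Let $\Pi$ be the total price of the tiles and $N$ their total number of coins. Then $N\le f(D)-6\Pi-4\rho(D)$, and each tile has as many coins as faces, modulo 2.

If a crowded pair has at least two short ladders, the union of these ladders and their gaps is its \emph{chain}. Two chains share no face, or one lies in a gap of the other. To see this, note that one of the two sectors in Lemma~\ref{lem:heavy}(c) contains the outer face. The chain of that pair avoids this sector, so it lies in a single sector of the other pair. The latter sector has more than two faces, so it is not part of a ladder. (In the octahedron there is at most one chain.) No gap contains a boundary tripod, since every boundary edge of a gap is shared with a ladder.

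We next describe the good patterns by matchings. We represent tiles by \emph{nodes}. A node has a small graph as its \emph{core}, and it has \emph{ports}, which correspond to the boundary edges of the tile and may be \emph{twisted} or \emph{dead}.
\begin{itemize}\setlength{\itemsep}{0pt}
\item A free tile is a \emph{free node}. Its core is a clique with one vertex for each port, and one more vertex if this is needed to give its order the parity of the good patterns.
\item A tile with centre $Z$ (an empty face, a boundary tripod or a triangle of Type~2) is a \emph{choice node}. Its core is one vertex with three ports, and the ports in $Z$ are twisted.
\item A triangle of Type~3 is a \emph{split node}. Its core is one vertex with three ports, and the port of the dead edge is dead.
\item A wheel consists of two choice nodes with all ports twisted. Each takes two opposite boundary edges, and their third ports are joined to each other.
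\end{itemize}
The outer face is a node $o$ with three ports, which we specify below. We join ports by \emph{links} across the boundary edges of the tiles. A diamond has no node: a link that enters one of its faces leaves through the other boundary edge of that face. Let $\Gamma$ be the resulting multigraph of nodes and links.

\begin{lemma}\label{lem:conn}
The multigraph $\Gamma$ is 3-edge-connected.
\end{lemma}
\begin{proof}
In $B$, contract the rung of every diamond and merge the two boundary edges of each of its faces. We claim that this turns each chain into a simple triangulated disc with the same four corners and no chord. By induction on the nesting, each of its gaps becomes a simple disc without an edge $pq$ between the poles. What remains of the chain is a row of such discs, glued along paths $pvq$. There are at least two of them, namely a gap and the open ladder, so the other two corners are distinct and not joined inside the chain. This proves the claim. Hence $B$ becomes a simple triangulation $B'$, and the dual of $B'$ is 3-edge-connected.

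Colour the nodes of $\Gamma$ with two colours, using both. Give each face of $B'$ the colour of its node, where a face of a wheel belongs to the node that takes its boundary edge. The edges between faces of different colours form a subgraph with even degrees. If no wheel has both colours, these edges correspond to the links of the cut, so the cut has at least three links. If a wheel has both colours, its four spokes are in the subgraph and account for one link. They give odd degree to four vertices, which one further edge cannot correct. The spokes of one further wheel could do so only if both wheels had the same boundary, which leaves no room for the outer face. So again the cut has at least three links.
\end{proof}

The graph $H$ consists of the cores, together with a path for each link. This path has one \emph{subdivision vertex} for each twisted port of the link and one for each face of a diamond on it. At a dead port, we omit the last edge of the path. We use three versions of $o$, called \emph{tests}, each with two constants $\theta$ and $\omega$.
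\begin{itemize}\setlength{\itemsep}{0pt}
\item[I.] The node $o$ is free, with the parity that gives its component in $H$ even order. Here $\theta=\omega=0$.
\item[II.] The node $o$ has no core, all its ports are dead, and those in a given pattern $Y$ are twisted. Here $\theta=3$ and $\omega=1+4|Y|/3$.
\item[III.] One port of $o$ is dead and possibly twisted, and the other two have the core of a free node. Here $\theta=2$ and $\omega=5/3$.
\end{itemize}
Let $\df(H)$ be the number of vertices missed by a maximum matching, and let $\delta(Y)$ be its value in Test~II. Adding an edge to $Y$ adds one vertex to $H$, so the values of $\delta$ on neighbours differ by exactly one.

A matching gives each tile a pattern, formed by the boundary edges that its edges cross. By construction, this pattern is good if all vertices that belong to the tile are matched. If $h$ of them are missed, the pattern differs from a good one in at most $h$ edges. To see this, take the vertices of the tile with a dangling edge at each boundary edge that is not dead, compare with a matching that covers all these vertices, and switch along the alternating paths that start at missed vertices. In Test~II, each edge of $Y$ that is not crossed leaves a vertex of $o$ unmatched. Gluing therefore shows that
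\begin{equation}\label{eq:good}
\text{the pattern $Y$ of $D$ is good at price $\Pi+\delta(Y)$.}
\end{equation}

The Tutte--Berge formula~\cite{berge} states that $\df(H)$ is the maximum, over all vertex sets $X$, of the number of odd components of $H-X$ minus $|X|$. For each test, fix a smallest set $X$ that attains the maximum. Every vertex of $X$ has neighbours in at least three odd components, as otherwise we could remove it from $X$ at no loss. Hence $X$ consists of cores of choice nodes, and no two of these are joined by a link with an even number of subdivision vertices. In particular, at most one node of a wheel or an open ladder is in $X$.

A port is \emph{marked} if it is dead or its node is in $X$. A link is \emph{tight} if both its ports are marked and it has an odd number of subdivision vertices. Let $t$ be the number of tight links, and $k$ the number of tiles of Type~3.

\begin{lemma}\label{lem:def}
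Unless an odd component of $H-X$ contains a core for every node of $\Gamma$, we have $3\df(H)\le t+2k+\theta$.
\end{lemma}
\begin{proof}
Give one token to each marked port and to each tight link. Give a spare token to each split node, and to $o$ in Test~III. This makes $3|X|+t+2k+\theta$ tokens, so it suffices to find three for every odd component. An odd component without a core is the interior of a tight link, and takes the tokens of that link and its ports. For any other odd component, at least three links leave its set of nodes, by Lemma~\ref{lem:conn}. If such a link starts at a dead port, the component takes the spare token of that node. Otherwise the link is not tight and its far port is marked, and the component takes the token of that port. No token is taken twice.
\end{proof}

At six coins per missed vertex, we thus need four coins for every split node and two for every tight link. For a region $U$ made of tiles, let $N'(U)$ be its number of coins after we take four from each split node. Let $t(U)$ be the number of tight links that stay inside $U$, and put
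\[ s(U)=N'(U)-2t(U). \]
This integer has the parity of $f(U)$. So it is odd for $D$, and even for a region bounded by a 4-cycle.

Suppose that every link that enters $U$ reaches a port before it leaves $U$ again. This holds for all tiles other than diamonds, and by induction on the nesting it holds for gaps, chains and the other regions used below. We give each boundary edge of $U$ a \emph{weight} by following its link into $U$. The weight is $0$ if the port that we reach is not marked. Otherwise it is $1/3$ if we passed an even number of subdivision vertices, and $5/3$ if we passed an odd number. The \emph{excess} $\ex(U)$ is $s(U)$ minus the total weight of the boundary edges.

A link between two such regions is tight exactly if its two weights are $1/3$ and $5/3$. So if $U$ is partitioned into such regions, $\ex(U)$ is the sum of their excesses plus a non-negative term for each shared edge. This term is zero only if the two weights are both $0$, or are $1/3$ and $5/3$.

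The excess of a single tile is easy to find. For a free node, or a choice node outside $X$, it is the number of coins. For a choice node in $X$, it is the number of coins minus $1+4|Z|/3$. A split node has excess at least $1-1/3$, and a wheel at least $4-10/3$. A boundary tripod in $X$ has excess $-2/3$. Apart from these tripods and the closed ladders, every tile has non-negative excess, and the excess is zero only for
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] bare tiles, all of whose weights are zero, and
\item[(ii)] empty faces in $X$, and triangles in $X$ with $|Z|=3$ and five coins, all of whose weights are positive.
\end{itemize}
The closed ladders are paid for by rounding $s$ up to an even number.

\begin{lemma}\label{lem:chain}
Every chain $R$ has $\ex(R)>0$ and $s(R)\ge2$.
\end{lemma}
\begin{proof}
We use induction on the nesting. Let $R$ consist of the ladders and gaps $\Lambda_0,L_1,\Lambda_1,\dots,L_r,\Lambda_r$, in this order. Each gap is partitioned into smaller chains and tiles of non-negative excess, so $\ex(L_i)\ge0$. If $\ex(L_i)=0$, all its parts are of kind (i) or (ii), and adjacent parts are of the same kind. If in addition some boundary edge has weight zero, then $L_i$ consists of bare tiles.

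For a consecutive part $U$ of the chain, let $\alpha(U)$ and $\beta(U)$ be the total weights of its first two and its last two boundary edges. Let $V_i$ be the part from $\Lambda_0$ to $\Lambda_i$. We show that, from the open ladder on, there is an even integer $M$ with
\begin{equation}\label{eq:chain}
\alpha(V_i)<M\le s(V_i)-\beta(V_i).
\end{equation}
For $i=r$, this gives the lemma.

An open ladder with two rungs has $s=4$ and $\alpha,\beta\le5/3$. One with a single rung has $s=2$ and $\alpha,\beta\le1/3$. If $\Lambda_0$ is open, it has two rungs, and $M=2$ works for $i=0$. Otherwise $\Lambda_0$ is a diamond and $\Lambda_1$ is open. For $U=L_1\cup\Lambda_1$, the inequality $\ex(U)\ge\ex(\Lambda_1)$ gives
\[ s(U)\ge s(\Lambda_1)-\alpha(\Lambda_1)+\alpha(U), \]
and we have $s(V_1)=s(U)+2$. If $s(U)\ge4$, then $M=4$ works for $i=1$, since $\alpha(V_1)\le10/3$ and $\beta(V_1)\le5/3$. Otherwise $s(U)=2$, so $\Lambda_1$ has one rung and $\alpha(U)\le1/3$. Then $\alpha(V_1)\le5/3$ and $M=2$ works.

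Now suppose that \eqref{eq:chain} holds for $i-1$, so that $\Lambda_i$ is closed. For $U=V_{i-1}\cup L_i$, adding the excesses gives
\[ s(U)\ge M+\beta(U)+\ex(L_i). \]
If $s(U)>M$, then $s(U)\ge M+2$ by parity. Adding a diamond increases $s$ by 2 and leaves $\beta\le10/3$. Adding a closed ladder with two rungs decreases $s$ by 2 and leaves $\beta=0$. In both cases \eqref{eq:chain} holds for $i$. If $s(U)=M$, then $\beta(U)=\ex(L_i)=0$, so $L_i$ consists of bare tiles. By Step~3, $\Lambda_i$ is then a diamond. Thus $s(V_i)=M+2$ and $\beta(V_i)=0$, and \eqref{eq:chain} holds again.
\end{proof}

Only the boundary tripods can now make the excess of $D$ negative. When they do, the block is so rigid that we can treat it directly. This is the only place where coins are put on an edge.

\begin{lemma}\label{lem:negative}
If $\ex(D)<0$ in some test, then $D$ can be given Type~2.
\end{lemma}
\begin{proof}
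Partition $D$ into maximal chains and the remaining tiles. Let $\kappa$ be the number of boundary tripods in $X$, and let $W$ be the total weight of the edges of $D$. Then $W-2\kappa/3\le s(D)<W$, so $1\le\kappa\le3$. Each of these tripods gives weight $1/3$ to its edge on $D$. So $3W\in\{1,2,3,6,7,11\}$ if $\kappa=1$, $3W\in\{2,3,7\}$ if $\kappa=2$, and $3W=3$ if $\kappa=3$. As $s(D)$ is odd, the only possibilities for $(\kappa,W,s(D))$ are
\[ (1,\ 11/3,\ 3),\qquad(2,\ 7/3,\ 1),\qquad(3,\ 1,\ -1). \]
In each of them, $\ex(D)=-2\kappa/3$ and the other edges of $D$ have weight $5/3$. Hence all other parts have excess zero and all shared edges contribute zero. Since the tripods have positive weights, all other parts are of kind (ii). It follows that every inner edge of $B$ lies between an empty and a filled face, and that the three faces along $D$ are filled. If there are $r$ empty faces, there are therefore $r+1$ filled faces. Of these, $\kappa$ are tripods and the others have five coins and $|Z|=3$.

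We now let the tripods, and hence $D$, reserve their edges on $D$ as well. This leaves
\[ r+5(r+1-\kappa)+3\kappa-4\kappa=6(r-\kappa)+5 \]
coins. It suffices to show that every pattern $A$ of size two is good at price $\Pi+r-\kappa$. The tripods now have all patterns of size one good, and the other filled faces have all patterns of size two good. Define the \emph{demand} of a filled face as this size, minus one if it has an edge in $A$. The total demand is $2r-\kappa$. Suppose that we can assign every empty face to an adjacent filled face without exceeding any demand. We add the corresponding edges to the patterns. Then all empty faces are covered and $r-\kappa$ units of demand remain, each of which costs at most one, as required.

The assignment exists by Hall's theorem. Consider a set of $h$ empty faces. At most two filled faces have demand zero, and each of these has two inner edges. Every other filled face has at most two inner edges per unit of demand. So the neighbours of our set have total demand at least $\lceil(3h-4)/2\rceil$, which is at least $h$ if $h\ge3$. One empty face has three distinct neighbours, which settles $h=1$. For $h=2$ we need four neighbours. If two empty faces had the same three neighbours, these five faces would be joined to the others by a cut of three edges. The other faces would form a connected subgraph of the 3-edge-connected dual, and contracting it would give a planar $K_{3,3}$.
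\end{proof}

\begin{lemma}\label{lem:general}
In Case~5, the triangle $D$ is removable or can be given Type~1, 2 or~3.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:negative}, we may assume that $\ex(D)\ge0$ in every test. A tight link at $o$ has weights summing to 2 on the two sides of $D$, and the weights on the side of $o$ sum to at most $\omega$. Hence $2t\le N'(D)+\omega=N-4k+\omega$. Whenever Lemma~\ref{lem:def} applies, we get
\begin{equation}\label{eq:main}
6\df(H)\le N+2\theta+\omega.
\end{equation}
It applies in Test~I by the choice of parity, and in Test~II because $o$ has no core. Let $\delta_0$ be the minimum of $\delta$, and call the patterns that attain it \emph{optimal}. In every test, a matching misses at least $\delta_0$ vertices that do not belong to $o$. So Test~I gives $N-6\delta_0\ge0$, and since $N$ is odd, $N-6\delta_0\ge1$.

Suppose that at most two patterns are optimal. We claim that $N-6\delta_0\ge7$, or $D$ can be given Type~3. The optimal patterns have the same parity, so they agree on some edge $e$. Apply Test~III with the dead port at $e$, twisted exactly if the optimal patterns do not contain $e$. Then no matching both has an optimal pattern and covers the vertices of $o$, so $\df(H)>\delta_0$. We choose the core of $o$ so that $H$ has order congruent to $\delta_0$ modulo 2, which gives $\df(H)\ge\delta_0+2$. If \eqref{eq:main} holds, then $N-6\delta_0\ge12-4-5/3>6$, as claimed.

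Otherwise, one odd component contains all cores. Then $X=\emptyset$ and $\df(H)=t+1$, so $t\ge\delta_0+1$. Each tight link has two dead ports, so $k\ge2t-1\ge2\delta_0+1$. The number $N'(D)\ge s(D)\ge0$ is odd, and $N-6\delta_0=4k+N'(D)-6\delta_0$. This is at least 7 unless $\delta_0=0$ and $k=t=N'(D)=1$. In that case there is no chain, by Lemma~\ref{lem:chain}, and all tiles except one triangle of Type~3 are bare. The tight link shows that the dead edge of this triangle is $e=pq$. Write $D=pqx$, and let $pqw$ be the triangle. The rest of $D$ is a region $pwqx$ of $j$ bare tiles. By Lemma~\ref{lem:bare}, each of $px$ and $qx$ can be combined with one of $pw$ and $qw$ into a pattern that costs at most $j$ if $j$ is even, and at most $j-1$ if $j$ is odd. The $6j$ faces of the bare tiles pay for this. So $\{px\}$ and $\{qx\}$ are good with at least five coins left, and $D$ has Type~3. This proves the claim.

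Put $\delta^*=\delta_0$ if at least three patterns are optimal, and $\delta^*=\delta_0+1$ otherwise. At least three patterns have $\delta=\delta^*$, and by \eqref{eq:good} they are good at price $\Pi+\delta^*$. At this price $D$ keeps at least $N^*=N-6\delta^*$ coins, and by the claim we may assume that $N^*\ge1$. If the fourth pattern $Y$ of the same parity has $\delta(Y)=\delta^*$, then $D$ has Type~1. Otherwise $\delta(Y)\ge\delta^*+2$, and the three good patterns are the neighbours of the complement $Z$ of $Y$. Test~II gives
\[ N^*\ \ge\ 12-6-1-\frac{4|Y|}{3}\ =\ 1+\frac{4|Z|}{3}. \]
Since $N^*$ is odd, it is at least 3 if $|Z|=1$ and at least 5 if $|Z|\ge2$, so $D$ has Type~2 in these cases. Finally, let $Z=\emptyset$. If $D$ reserves no edge, it is removable. If it reserves an edge $e$, we cancel this reservation and take back its four coins. The two patterns of size one that avoid $e$ remain good, so $D$ has Type~3.
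\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Every triangulation on $n\ge4$ vertices has a simultaneous flip of at least $\lceil(5n-13)/6\rceil$ edges, and for $n\ge38$ no bound larger than $\lceil(5n-10)/6\rceil$ is possible. This determines the worst case exactly for half of the residues of $n$ modulo 6, and up to one edge for the others. The triangulation on five vertices and the octahedron attain the smaller value. We do not know whether arbitrarily large triangulations do so when the two values differ.

The triangulations in Theorem~\ref{thm:upper} have many separating triangles. At the other extreme, a 5-connected triangulation has no blocked edges and no bad pairs, so any perfect matching of its dual gives a flippable set of $n-2$ edges. What is the right constant for 4-connected triangulations?

Finally, our proof gives up some cheap patterns in order to arrive at a matching problem, so it need not find a largest flippable set in a given triangulation. It would be interesting to know whether $\msf(T)$ can be computed in polynomial time.

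\end{document}
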